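\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,a4wide}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{proposi}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathcal A}
\newcommand{\va}{\mathsf v}
\newcommand{\ta}{\mathsf a}
\newcommand{\eps}{\varepsilon}
\newcommand{\nn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Beyond Lipschitz Continuity of the Spectra for Aperiodic Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Beckus, Bellissard and Cornean proved that the spectrum of a finite range, pattern equivariant Hamiltonian on a colored lattice is a Lipschitz function of the underlying subshift. We show that the regularity at a given subshift is controlled by quantum transport. In every dimension, the local Lipschitz constant is at most $\pi/2$ times the asymptotic velocity, and $\pi/2$ is the best dimension-free constant. Every H\"older exponent below the reciprocal of the upper transport exponent is admissible, and edges of open gaps are H\"older of order two. Both exponents are optimal. For Sturmian Hamiltonians we determine the modulus of continuity up to a constant factor, at every nonzero coupling and every irrational slope. It is always smaller than linear, which answers a question of Beckus, Bellissard and Thomas.
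\end{abstract}
\maketitle

\section{Introduction}

The spectrum of an aperiodic Hamiltonian is usually computed by passing to a simpler medium with the same local patterns up to a large size $r$. For finitely many atomic species and finite range interactions, the main theorem of Beckus, Bellissard and Cornean \cite{BBC} bounds the resulting error by $C/r$. Beckus, Bellissard and Thomas \cite{BBT} showed that this rate is attained in the Kohmoto model, at one-sided limits of rational slopes. They asked whether it is also attained at irrational slopes, that is, for the quasicrystals themselves.

This article relates the error to the time a particle needs to travel the distance $r$. The rate $1/r$ can occur only in the presence of ballistic motion, and slower motion forces faster convergence. For the Kohmoto model the exact rate is obtained.

\subsection{The class of models}

We work on $\Z^d$. Any other lattice reduces to this one by relabeling its sites. Write $|x|$ for the Euclidean norm and $Q_r=[-r,r]^d$. Let $(\A,d_\A)$ be a compact metric space. As in \cite{BBC}, configurations $\xi,\eta\in\A^{\Z^d}$ are compared by the metric
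\[
\varrho(\xi,\eta)=\min\Big\{1,\ \inf\big\{\tfrac1r: d_\A(\xi(x),\eta(x))\le\tfrac1r\text{ for all }x\in Q_r\cap\Z^d\big\}\Big\}.
\]
Put $\xi^x=\xi(x+\cdot)$. A \emph{subshift} is a nonempty closed set invariant under all maps $\xi\mapsto\xi^x$. The Hausdorff distance of two subshifts with respect to $\varrho$ is denoted by $\delta(\Xi,\Theta)$.

A \emph{Hamiltonian} is a family of self-adjoint operators on $\ell^2(\Z^d)\otimes\C^N$ of the form
\[
H_\xi\psi(x)=\sum_{h\in\Z^d}t_h(\xi^x)\,\psi(x-h),
\]
with continuous matrix-valued coefficients satisfying $\sum_h\|t_h\|_\infty<\infty$. Its decay and regularity are measured by
\[
|H|_\beta=\sum_h|h|^\beta\|t_h\|_\infty,\qquad
\var_H(\eps)=\sum_h\ \sup_{\varrho(\xi,\eta)\le\eps}\|t_h(\xi)-t_h(\eta)\|.
\]
We call $H$ \emph{local} if $\A$ is finite with the discrete metric and there is an integer $R\ge1$ such that $t_h=0$ for $h\notin Q_R$ and each $t_h(\xi)$ depends only on $\xi|_{Q_R}$. These are the finite range, strongly pattern equivariant Hamiltonians over a finite alphabet. They satisfy $\var_H(\eps)=0$ for $\eps<1/R$.

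Let $\sigma(H_\Xi)$ be the closure of $\bigcup_{\xi\in\Xi}\sigma(H_\xi)$. The quantity to be estimated is the Hausdorff distance
\[
\Delta(\Xi,\Theta)=d_H\big(\sigma(H_\Xi),\sigma(H_\Theta)\big).
\]

Two dynamical quantities enter. Let $X_1,\dots,X_d$ be the position operators and let $P_S$ be the projection onto the sites in $S$. If $|H|_1<\infty$, then $D_j=i[H_\xi,X_j]$ is bounded. Its time average
\[
\overline D_j(T)=\frac1T\int_0^Te^{itH_\xi}D_je^{-itH_\xi}\,dt=\frac{e^{iTH_\xi}X_je^{-iTH_\xi}-X_j}{T}
\]
is the mean velocity up to time $T$. The \emph{asymptotic velocity} of $\Xi$ is
\[
\va_\Xi=\inf_{T>0}\ \sup_{\xi\in\Xi}\Big\|\sum_j\overline D_j(T)^2\Big\|^{1/2}\ \le\ |H|_1 .
\]
For local $H$, the \emph{upper transport exponent} of $\Xi$ is
\[
\ta_\Xi=\sup_{p>0}\ \limsup_{t\to\infty}\frac{\log\big(1+\sup_{\xi\in\Xi}\||X|^pe^{-itH_\xi}P_{\{0\}}\|\big)}{p\log t}.
\]
The upper limit is nondecreasing in $p$ by H\"older's inequality. The exponential series shows that the moments are locally bounded in $t$ and that $0\le\ta_\Xi\le1$.

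\subsection{Description of the main results}

We begin with the finite alphabet case, where \cite{BBC} gives $\Delta\le C\delta$.

\begin{theo}\label{th-main}
Let $H$ be local and fix a subshift $\Xi$. The following assertions hold as $\delta=\delta(\Xi,\Theta)\to0$.
\begin{itemize}
\item[(a)] $\Delta(\Xi,\Theta)\le\big(\frac\pi2\,\va_\Xi+o(1)\big)\,\delta$.
\item[(b)] $\Delta(\Xi,\Theta)=O(\delta^\gamma)$ for every $0<\gamma<1/\ta_\Xi$.
\item[(c)] Let $E_0\in\R\setminus\sigma(H_\Xi)$. The finite endpoints of the gap of $\sigma(H_\Theta)$ containing $E_0$ differ by $O(\delta^2)$ from those of the gap of $\sigma(H_\Xi)$ containing $E_0$.
\end{itemize}
More generally, (a) holds for every Hamiltonian with $|H|_1<\infty$ and $\var_H(\eps)=o(\eps)$, and (c) holds whenever $|H|_2<\infty$ and $\var_H(\eps)=O(\eps^2)$.
\end{theo}

The constant in (a) and the exponent in (c) cannot be improved, by the next proposition. The optimality of (b) is part of Corollary~\ref{cor-St}.

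\begin{proposi}\label{prop-opt}
There are numbers $c_d\ge\pi/4$ with $c_d\to\pi/2$ and the following property. For every $d$ there are a local Hamiltonian $H$ on $\Z^d$, a subshift $\Xi$ with $\va_\Xi>0$, and periodic subshifts $\Theta_L\to\Xi$ such that
\[
\liminf_{L\to\infty}\frac{\Delta(\Xi,\Theta_L)}{\delta(\Xi,\Theta_L)}\ge c_d\,\va_\Xi .
\]
For the local Hamiltonian $H^2$, the bottoms of the two spectra differ by at least a constant times $\delta(\Xi,\Theta_L)^2$.
\end{proposi}

The next estimate is uniform in both subshifts. It needs neither finite range nor pattern equivariance.

\begin{theo}\label{th-unif}
Let $H$ be a Hamiltonian, $\delta(\Xi,\Theta)\le1/r$ and $0<s<r-1$. Put
\[
\ell_h=\min\Big\{\sqrt2,\frac{\pi|h|}{2s}\Big\},\quad
\Omega_1=\sum_h\ell_h\|t_h\|_\infty,\quad
\Omega_2=\frac12\sum_h\ell_h^2\|t_h\|_\infty,\quad
\nu=\var_H\Big(\frac1{r-s-1}\Big).
\]
\begin{itemize}
\item[(a)] $\Delta(\Xi,\Theta)\le\Omega_1+\nu$.
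\item[(b)] Let $(E_-,E_+)$ be a possibly unbounded interval disjoint from $\sigma(H_\Theta)$. Then every $E\in\sigma(H_\Xi)\cap(E_-,E_+)$ satisfies
\[
\min\{E-E_-,\,E_+-E\}\le\Omega_2+\frac{2\,\Omega_1^2}{E_+-E_-}+2\nu .
\]
\end{itemize}
\end{theo}

\begin{coro}\label{cor-Hol}
Let $0<\beta\le1$ and $[H]_\beta=\sup_{0<\eps\le1}\eps^{-\beta}\var_H(\eps)$. Then, in every dimension,
\[
\Delta(\Xi,\Theta)\le\big(\pi|H|_\beta+4[H]_\beta\big)\,\delta(\Xi,\Theta)^\beta .
\]
\end{coro}

\begin{proof}
Let $\Xi\ne\Theta$ and $r=1/\delta(\Xi,\Theta)$. If $r\ge4$, take $s=r/2$ in Theorem~\ref{th-unif}(a). Then $\ell_h\le\pi(|h|/r)^\beta$ and $\nu\le[H]_\beta(4/r)^\beta$. If $r<4$, use $\Delta\le\sup_{\xi,\eta}\|H_\xi-H_\eta\|\le\var_H(1)$.
\end{proof}

\begin{rem}
Suppose that $\|t_h(\xi)-t_h(\eta)\|\le C_h\max_{x\in Q_{R_h}}d_\A(\xi(x),\eta(x))^\beta$ with $R_h\ge1$. Distinguishing $R_h<1/\eps$ from $R_h\ge1/\eps$ gives
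\[
[H]_\beta\le\sum_h\big(C_h+2R_h^\beta\|t_h\|_\infty\big).
\]
For $C_h\le C_{hop}\|t_h\|_\infty$, this recovers the finite and infinite range theorems of \cite{BBC}, with an absolute constant and without the linear growth condition on $R_h$. The H\"older constants in the arXiv version of \cite{BBC} have to be read in this relative sense. Indeed, take $\A=[0,1]$ and the single coefficient $t_0(\xi)=\min\{\xi(0),\eps\}$. The constant configurations $0$ and $\eps$ give $\Delta=\eps$, whereas $\|t_0\|_\infty\,\delta=\eps^2$.
\end{rem}

We turn to the Kohmoto model. Here $\A=\{0,1\}$, $V\in\R\setminus\{0\}$ and
\begin{equation}\label{eq-Koh}
H_\xi\psi(n)=\psi(n+1)+\psi(n-1)+V\xi(n)\psi(n),\qquad n\in\Z .
\end{equation}
For $\alpha\in(0,1)$, let $\Xi_\alpha$ be the orbit closure of $n\mapsto\lfloor(n+1)\alpha\rfloor-\lfloor n\alpha\rfloor$. The modulus of continuity at $\Xi_\alpha$ is
\[
\omega_\alpha(n)=\sup\big\{\Delta(\Xi_\alpha,\Theta):\ \Theta\text{ has the same words of length $n$ as }\Xi_\alpha\big\}.
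\]
If $n\ge1$ is the largest length for which the words agree, then $1/n\le\delta(\Xi_\alpha,\Theta)\le2/n$. Thus \cite{BBC} gives $\omega_\alpha(n)=O(1/n)$. For irrational $\alpha=[0;a_1,a_2,\dots]$ with convergents $p_k/q_k$, let $b_k$ be the length of the longest band of the periodic operator of slope $p_k/q_k$.

\begin{theo}\label{th-St}
For every $V\neq0$ there are $C\ge1$ and $\theta_1,\theta_2\in(0,1)$ with the following property. For every irrational $\alpha\in(0,1)$, all sufficiently large $k$, and $q_k\le n<q_{k+1}$,
\[
\frac1C\,\frac{q_kb_k}{n}\le\omega_\alpha(n)\le C\,\frac{q_kb_k}{n}
\qquad\text{and}\qquad
\theta_1^k\le q_kb_k\le\theta_2^k .
\]
The lower bound on $\omega_\alpha(n)$ is realized by $\Theta=\Xi_\beta$ for some rational $\beta$.
\end{theo}

\begin{coro}\label{cor-St}
Let $V\ne0$ and let $\alpha$ be irrational. Let $\gamma_*$ be the supremum of all $\gamma$ such that $\Delta(\Xi_\alpha,\Theta)=O(\delta(\Xi_\alpha,\Theta)^\gamma)$.
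\begin{itemize}
\item[(a)] $\Delta(\Xi_\alpha,\Theta)=o(\delta(\Xi_\alpha,\Theta))$ as $\Theta\to\Xi_\alpha$.
\item[(b)] $\gamma_*>1$ if and only if $\sup_k\frac1k\log q_k<\infty$.
\item[(c)] $\gamma_*=1/\ta_{\Xi_\alpha}$.
\end{itemize}
\end{coro}

On the subshifts $\Xi_\beta$, the metric $\delta$ is comparable to the Farey metric of \cite{BBT}. So (a) answers their question: the Lipschitz estimate is optimal at no irrational slope. By (b) and L\'evy's theorem on continued fractions, even the exponent improves for almost every slope.

\subsection{Comments and method}

The estimates of \cite{BBC} were extended by Beckus and Takase \cite{BT} to groups of strict polynomial growth; see \cite{Bec} for a recent account. Their exponent is $1$ for locally constant coefficients and $1/2$ for Lipschitz coefficients over Lipschitz actions. Corollary~\ref{cor-Hol} gives the exponent $1$ in the latter case as well when the system is a lattice subshift. Approximation of spectra from local patches, again with errors of order $1/r$, is developed in \cite{CCL,CLS,HMT,Wit}.

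The proof of Theorem~\ref{th-unif} averages cut-off functions over their position. This device is used in \cite{AMS,BT}, and optimized trigonometric cut-offs appear in \cite{CCL,CLS}. No novelty is claimed for the method behind part (a). That edges of open gaps can be more regular than the spectrum is known from \cite{Bel,BB} in other settings.

The main new point is the passage from the size of the hopping terms to the dynamics they generate. For Theorem~\ref{th-main}(a), we add to the truncated eigenvector a first order corrector, as in homogenization. It replaces the velocity by its time average. For Theorem~\ref{th-main}(b), we glue resolvents, as in \cite{BBC}, but at a distance from the real axis chosen according to the transport exponent. The example in Proposition~\ref{prop-opt} is Wilson's lattice Dirac operator on a cube.

The lower bounds in Theorem~\ref{th-St} and the matching upper bounds both rest on the Gram determinant of two solutions. This is a basis independent form of the product of norms in subordinacy theory \cite{JL,KKL}. We combine it with the trace invariant of the Sturmian recursion \cite{BIST}. Links between band widths or level spacings and transport are well established \cite{BLS,DT}; see \cite{DGY} for the Fibonacci Hamiltonian and \cite{DGLQ,Mar} for other Sturmian operators, mostly at large coupling. None of the transport estimates in these papers is assumed here.

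Two limitations should be stated. In a fixed dimension, the best constant in Theorem~\ref{th-main}(a) is only located in $[c_d,\pi/2]$. Moreover, Theorem~\ref{th-main} has no converse for arbitrary models: the free Laplacian is ballistic, although its spectrum does not depend on the subshift.

\subsection{Organization of the paper}

Section~\ref{sec-fr} collects what is needed about patterns and words. Section~\ref{sec-tools} treats cut-off functions, Gram matrices and bands. The main results are proved in Section~\ref{sec-pr}.

\section{Framework}\label{sec-fr}

\subsection{Local patterns and spectra}

Close subshifts share their localized approximate eigenvectors in the following sense.

\begin{lemma}\label{lem-tr}
Let $r,s,\nu$ be as in Theorem~\ref{th-unif}. If $\xi\in\Xi$, $c\in\R$, and $\varphi$ is supported in $y+Q_s$ for some $y\in\R^d$, then
\[
\|(H_\xi-c)\varphi\|\ge\big(\dist(c,\sigma(H_\Theta))-\nu\big)\|\varphi\| .
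\]
\end{lemma}

\begin{proof}
Choose a lattice point $y'\in y+Q_{1/2}$. By invariance and compactness, there is $\eta\in\Theta$ with $\varrho(\xi^{y'},\eta^{y'})\le1/r$. Hence $d_\A(\xi(x),\eta(x))\le1/r$ in the interior of $y'+Q_r$. For $x\in y+Q_s$ it follows that $\varrho(\xi^x,\eta^x)\le1/(r-s-1)$. Therefore $\|P_{y+Q_s}(H_\xi-H_\eta)\|\le\nu$. Taking adjoints gives $\|(H_\xi-H_\eta)\varphi\|\le\nu\|\varphi\|$, and the spectral theorem for $H_\eta$ finishes the proof.
\end{proof}

\subsection{Sturmian words}

For irrational $\alpha=[0;a_1,a_2,\dots]$, define
\[
w_0=0,\qquad w_1=0^{a_1-1}1,\qquad w_{k+1}=w_k^{a_{k+1}}w_{k-1}.
\]
It is classical \cite[Chapter~2]{Lot} that $|w_k|=q_k$, that $\Xi_{p_k/q_k}$ is the periodic orbit with period word $w_k$, and that the words of $\Xi_\alpha$ are the factors of the $w_k$. We call these words \emph{legal}. We shall use $q_{k+2}\ge2q_k$ and the following facts.

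\smallskip\noindent\textbf{(W1)} For $k\ge2$, the word $w_{k-1}$ is a prefix of $w_k$. By induction, $w_kw_{k-1}$ and $w_{k-1}w_k$ differ only in their last two letters. Let $u_k$ be their common prefix of length $q_k+q_{k-1}-2$. For $k\ge3$, the word $u_k$ begins with $w_k$, is a prefix of $w_k^2$, and satisfies $u_{k+1}=w_k^{a_{k+1}}u_k$.

\smallskip\noindent\textbf{(W2)} For $k\ge3$, every legal word of length $4q_k$ contains $w_k^2$. Indeed, every legal word occurs in a two-sided concatenation of the blocks $w_k$ and $w_kw_{k-1}$. These have length at most $2q_k$, and by (W1) a copy of $w_k^2$ starts at the beginning of each block.

\smallskip\noindent\textbf{(W3)} If an open interval contains no fraction with denominator at most $n$, then all $\Xi_\beta$ with $\beta$ in this interval have the same words of length $n$ \cite{Mig,BBT}. The reason is that these words are determined by the integer parts, and the order of the fractional parts, of $0,\beta,\dots,n\beta$.

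\section{Technical tools}\label{sec-tools}

\subsection{Averaged cut-off functions}

For a real, continuous, compactly supported function $F$ on $\R^d$, let $F_y$ denote multiplication by $F(\cdot-y)$. For a family of vectors $(\varphi_y)_{y\in\R^d}$, put $\nn{\varphi_y}^2=\int\|\varphi_y\|^2dy$. Write $H_\xi=\sum_hT_h$, where $T_h\psi(x)=t_h(\xi^x)\psi(x-h)$, and let $\nabla_hF=F(\cdot-h)-F$. Direct computation gives
\begin{equation}\label{eq-av}
\int\langle F_y\psi,\widetilde F_y\widetilde\psi\rangle\,dy=\langle F,\widetilde F\rangle_{L^2}\,\langle\psi,\widetilde\psi\rangle,
\qquad
[H_\xi,F_y]=\sum_h(\nabla_hF)_y\,T_h .
\end{equation}
In particular,
\begin{equation}\label{eq-com}
\nn{[H_\xi,F_y]\psi}\le\sum_h\|\nabla_hF\|_2\,\|t_h\|_\infty\,\|\psi\| .
\end{equation}

\subsection{Gram matrices}

In the rest of this section $H$ is given by \eqref{eq-Koh}. For $E\in\R$ and a word $w=c_1\dots c_n$, put
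\[
A_E(c)=\begin{pmatrix}E-Vc&-1\\1&0\end{pmatrix},\qquad M_E(w)=A_E(c_n)\cdots A_E(c_1),\qquad
P=\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},
\]
and
\[
G_E(w)=\sum_{j=1}^nM_E(c_1\dots c_{j-1})^{\top}P\,M_E(c_1\dots c_{j-1}),\qquad
\tau_E(w)=\sqrt{\det G_E(w)} .
\]
Thus $G_E(w)$ is the quadratic form $\sum_{j=1}^n|\psi(j)|^2$ in the initial data $(\psi(1),\psi(0))$ of a solution of $H\psi=E\psi$. We omit $E$ when it is fixed. One has
\begin{equation}\label{eq-coc}
G(ww')=G(w)+M(w)^\top G(w')M(w).
\end{equation}
A \emph{change of frame} replaces $M$ by $S^{-1}MS$ and $G$ by $S^\top GS$, where $S\in SL_2(\R)$. It preserves \eqref{eq-coc}, $\tau$ and $\tr M$. For positive semidefinite $G$ we have $\sqrt{\det G}\le\frac12\tr G$, and a positive definite $G$ is scalar in a suitable frame. So $\sqrt{\det}$ is superadditive, and
\begin{equation}\label{eq-sup}
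\tau(ww')\ge\tau(w)+\tau(w'),\qquad\tau(w)\ge\lfloor|w|/2\rfloor,
\end{equation}
since $\tau=1$ on words of length two. For $M\in SL_2(\R)$ we also have $\det(1+M^\top M)=2+\tr M^\top M\ge(\tr M)^2$. Hence, for positive definite $G$,
\begin{equation}\label{eq-gain}
\det(G+M^\top GM)\ge(\tr M)^2\det G .
\end{equation}

The trace of $A(0)A(1)A(0)^{-1}A(1)^{-1}$ is $2+V^2$. The trace of the commutator of a pair $(A,B)$ is unchanged if the pair is swapped or replaced by $(BA^j,A)$. This gives the invariant of \cite{BIST}:
\begin{equation}\label{eq-inv}
\tr\big(M(w_k)M(w_{k-1})M(w_k)^{-1}M(w_{k-1})^{-1}\big)=2+V^2 .
\end{equation}

\begin{lemma}\label{lem-per}
Fix a frame and a word $w$. Let $t=\tr G_E(w)$ and $|E'-E|\,t\le\Lambda$. Then
\[
\|M_E(w)^{-1}M_{E'}(w)-1\|\le e^\Lambda-1,\qquad\tr G_{E'}(w)\le e^{2\Lambda}t,\qquad\partial_EM_E(w)=M_E(w)JG_E(w).
\]
\end{lemma}

\begin{proof}
Let $g_j\ge0$ be the summands of $G_E(w)$, and put $S_j=M_E(c_1\dots c_j)^{-1}M_{E'}(c_1\dots c_j)$. We have $A_{E'}=A_E(1+(E'-E)JP)$, and $M^{-1}J=JM^\top$ on $SL_2(\R)$. Therefore
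\[
S_j=(1+(E'-E)Jg_j)S_{j-1},\qquad G_{E'}(w)=\sum_jS_{j-1}^\top g_jS_{j-1}.
\]
These identities hold in every frame. All three assertions follow, because $\sum_j\|g_j\|\le t$.
\end{proof}

In one dimension, a solution can be cut off at a cost given by $\tau$.

\begin{lemma}\label{lem-cut}
Let $I_-,I_0,I_+$ be consecutive intervals of $\Z$, each with at least two sites. Let $z\in\C$, $E=\operatorname{Re}z$, and let $\psi:\Z\to\C$ solve the difference equation $H_\xi\psi=z\psi$. If $\eta=\xi$ on the three intervals, then
\[
\dist(z,\sigma(H_\eta))^2\,\|\psi\|_{I_0}^2\le\frac{\|\psi\|_{I_-}^2}{\tau_E(\xi|_{I_-})^2}+\frac{\|\psi\|_{I_+}^2}{\tau_E(\xi|_{I_+})^2}.
\]
\end{lemma}

\begin{proof}
Choose solutions $v_1,v_2$ at energy $z$ with Wronskian one that are orthogonal in $\ell^2(I_+)$ and have the same squared norm $\tau$ there. The function $K(n,m)=v_1(n)v_2(m)-v_2(n)v_1(m)$ satisfies $K(m,m)=0$ and $K(m+1,m)=1$. For $n>m$ it is the characteristic polynomial, in the variable $z$, of $H_\xi$ restricted to $\{m+1,\dots,n-1\}$. Its zeros are real, so its modulus at $z$ is at least its modulus at $E$. The Cauchy--Binet formula
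\[
\tau^2=\sum_{m<n,\ m,n\in I_+}|K(n,m)|^2
\]
thus gives $\tau\ge\tau_E(\xi|_{I_+})$.

Write $\psi=c_1v_1+c_2v_2$ and define
\[
f=\tau^{-1}(c_2\overline{v_1}-c_1\overline{v_2})\,1_{I_+},\qquad\varphi_+(n)=\sum_{m<n}K(n,m)f(m).
\]
Then $(H_\xi-z)\varphi_+=f$ and $\|f\|=\|\psi\|_{I_+}/\tau$. Moreover, $\varphi_+=0$ to the left of $I_+$ and $\varphi_+=-\psi$ to its right. Construct $\varphi_-$ from $I_-$ by reflection. The vector $\varphi=\psi+\varphi_++\varphi_-$ is supported in the three intervals and equals $\psi$ on $I_0$. Now use $\dist(z,\sigma(H_\eta))\|\varphi\|\le\|(H_\eta-z)\varphi\|=\|(H_\xi-z)\varphi\|$.
\end{proof}

\subsection{Bands of periodic operators}

For a nonempty word $w$, let $\chi_w(E)=\tr M_E(w)$. By Floquet theory, the operator with period word $w$ has spectrum $\sigma(w)=\{|\chi_w|\le2\}$. This set consists of $|w|$ bands with disjoint interiors, and $\chi_w$ maps each band monotonically onto $[-2,2]$. Let $b(w)$ be the largest length of a band. Part (b) of the next lemma follows an argument of Last \cite{Last}.

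\begin{lemma}\label{lem-band}
\begin{itemize}
\item[(a)] If $|\chi_w(E)|\le\Lambda$, then $b(w)\,\tau_E(w^2)\ge c(\Lambda)>0$.
\item[(b)] Let $E$ lie in a band $B$ and let $\chi_w(E)=2\cos\phi$ with $0<\phi<\pi$. In a frame where $M_E(w)$ is a rotation, $\tr G_E(w)\le4e/(|B|\sin\phi)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Take a frame with $G(w^2)=\tau\cdot1$. Write $M=M(w)$ and $|y|_w^2=\langle y,G(w)y\rangle$. From $M^2=\chi_w(E)M-1$ we get
\[
\tau\|My\|^2=|My|_w^2+|M^2y|_w^2\le(\Lambda^2+2)\big(|y|_w^2+|My|_w^2\big)=(\Lambda^2+2)\tau\|y\|^2 .
\]
Hence $\|M^{\pm1}\|^2\le\Lambda^2+2$. Lemma~\ref{lem-cut}, applied to three copies of $w^2$, gives $E'\in\sigma(w)$ with $|E'-E|\le\sqrt2(\Lambda^2+2)/\tau$. Since $\tr G(w)\le2\tau$, Lemma~\ref{lem-per} gives $|\chi_w'|\le C(\Lambda)\tau$ on $[E'-1/\tau,E'+1/\tau]$. A band containing $E'$ either leaves this interval or has length at least $4/(C(\Lambda)\tau)$.

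(b) Let $B=[E_-,E_+]$. The polynomial $\chi_w-\chi_w(E)$ has one simple zero in each band and no other zeros. Consequently,
\[
f(\lambda)=\frac{\chi_w'(\lambda)}{\chi_w(\lambda)-\chi_w(E)}-\frac1{\lambda-E}
\]
is nonincreasing on $B$. The first term is nonnegative at $E_+$, so $f\ge-1/(E_+-E)$ on $[E,E_+]$. Integration yields $|\chi_w(E_+)-\chi_w(E)|\ge|\chi_w'(E)|(E_+-E)/e$. Adding the analogous inequality at $E_-$ gives $|B|\,|\chi_w'(E)|\le4e$. Finally, $M=\cos\phi\pm J\sin\phi$, so $|\chi'_w(E)|=|\tr MJG|=\sin\phi\,\tr G$ by Lemma~\ref{lem-per}.
\end{proof}

\begin{lemma}\label{lem-pair}
There are $c_0\in(0,1)$ and an integer $m\ge2$, depending only on $V$, with the following properties. Let $(w,v)=(w_k,w_{k-1})$ for some irrational slope and some $k\ge2$.
\begin{itemize}
\item[(a)] $b(w^jv)\ge c_0\,b(w)/j$ for every $j\ge1$.
\item[(b)] $d_H(\sigma(w),\sigma(w^iv))\ge c_0\,b(w)$ for some $1\le i\le m$.
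\end{itemize}
\end{lemma}

\begin{proof}
All constants in this proof depend only on $V$. Choose $m\ge2$ with $\sqrt{4+V^2}\cos(\pi/2m)>2$, and put $\phi=\pi/m$. Take $E$ in a longest band of $w$ with $\chi_w(E)=2\cos\phi$. Work in a frame where $O=M(w)$ is a rotation by $\pm\phi$. Lemma~\ref{lem-band}(b) gives $t:=\tr G(w)\le C/b(w)$.

Decompose $M(v)=\lambda O'+\mu S$, with a rotation $O'$, a reflection $S$, and $\lambda,\mu\ge0$. Then
\[
\lambda^2-\mu^2=1,\qquad M(v)^{-1}=\lambda O'^{-1}-\mu S,\qquad OM(v)O^{-1}=\lambda O'+\mu O^2S .
\]
So \eqref{eq-inv} reads $4\mu^2\sin^2\phi=V^2$. It follows that $\|M(w^jv)\|=\lambda+\mu\le C$ and $2\lambda\ge\sqrt{4+V^2}$. Since $v$ is a prefix of $w$, \eqref{eq-coc} gives $\tr G(w^jv)\le(j+1)t$. Therefore $\tau((w^jv)^2)\le Cjt$, and (a) follows from Lemma~\ref{lem-band}(a).

Next, $\chi_{w^jv}(E)=2\lambda\cos(\phi_0\pm j\pi/m)$ for some angle $\phi_0$. For a suitable $1\le i\le m$ we thus have
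\[
|\chi_{w^iv}(E)|\ge\sqrt{4+V^2}\cos(\pi/2m)>2 .
\]
By Lemma~\ref{lem-per}, $|\chi_{w^iv}|>2$ throughout $[E-c/t,E+c/t]$. As $E\in\sigma(w)$, this proves (b).
\end{proof}

\section{Proofs of the main results}\label{sec-pr}

\subsection{Proof of Theorem~\ref{th-unif}}

Let $F(x)=\prod_js^{-1/2}\cos(\pi x_j/2s)$ on $Q_s$, and $F=0$ elsewhere. Then $\|F\|_2=1$, and the derivatives $\partial_jF$ are mutually orthogonal with norm $\pi/2s$. Hence $\|\nabla_hF\|_2\le\|h\cdot\nabla F\|_2=\pi|h|/2s$. As $F\ge0$, we also have $\|\nabla_hF\|_2\le\sqrt2$. Thus $\|\nabla_hF\|_2\le\ell_h$. Since $\langle F,\nabla_hF\rangle=-\frac12\|\nabla_hF\|_2^2$, equations \eqref{eq-av} and \eqref{eq-com} give, for unit vectors $\psi$,
\[
\nn{[H_\xi,F_y]\psi}\le\Omega_1,\qquad\Big|\int\langle F_y\psi,[H_\xi,F_y]\psi\rangle\,dy\Big|\le\Omega_2 .
\]
Let $E\in\sigma(H_\Xi)$. There are $\xi\in\Xi$ and unit vectors $\psi$ making $\|(H_\xi-E)\psi\|$ arbitrarily small. For real $c$,
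\[
(H_\xi-c)F_y\psi=(E-c)F_y\psi+[H_\xi,F_y]\psi+F_y(H_\xi-E)\psi .
\]
Apply Lemma~\ref{lem-tr} to $F_y\psi$, square and integrate over $y$. In the limit we obtain
\begin{equation}\label{eq-quad}
\big(\dist(c,\sigma(H_\Theta))-\nu\big)_+^2\le(E-c)^2+2|E-c|\,\Omega_2+\Omega_1^2 .
\end{equation}
Taking $c=E$, and then exchanging $\Xi$ and $\Theta$, proves (a).

For (b), first let the interval be $(c-g,c+g)$, and put $u=|E-c|+\Omega_2$. Then \eqref{eq-quad} implies $g^2-2g\nu\le u^2+\Omega_1^2$. If $u\le g$, then $g(g-u)\le g^2-u^2$, so $g-u\le2\nu+\Omega_1^2/g$. This inequality is trivial if $u>g$. It is the assertion, since $\min\{E-E_-,E_+-E\}=g-u+\Omega_2$. Unbounded intervals follow by exhaustion.\qed

\subsection{Proof of Theorem~\ref{th-main}}

Let $\Theta\ne\Xi$ and put $r=1/\delta(\Xi,\Theta)$.

\smallskip\noindent(a) Assume $|H|_1<\infty$ and $\var_H(\eps)=o(\eps)$. Fix $0<\eps<1$. Choose $T$ such that $Y=\sum_j\overline D_j(T)^2$ satisfies $\sup_{\xi\in\Xi}\|Y_\xi\|<(\va_\Xi+\eps)^2$. Truncating the sums over $h$ and the exponential series shows that $Y$ is a norm limit, uniformly in $\xi$, of finite range Hamiltonians. For each of these, $\var$ tends to zero by uniform continuity, so its norm depends continuously on the subshift by Theorem~\ref{th-unif}(a). Thus, for large $r$,
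\begin{equation}\label{eq-vel}
\|Y_\zeta\|\le(\va_\Xi+\eps)^2\qquad\text{for all }\zeta\in\Xi\cup\Theta .
\end{equation}

Fix such a $\zeta$, write $H=H_\zeta$, and introduce the correctors
\[
B_j=\int_0^T\Big(1-\frac tT\Big)e^{itH}D_je^{-itH}\,dt .
\]
They satisfy $\|B_j\|\le T|H|_1$. Integration by parts gives $i[H,B_j]=\overline D_j(T)-D_j$.

Choose a real $g\in C_c^\infty(-1,1)$ with $\|g\|_2=1$ and $\|g'\|_2\le\pi/2+\eps$. Put $s=(1-\eps)r$ and $F(x)=\prod_js^{-1/2}g(x_j/s)$. For a unit vector $\psi$, the vectors
\[
\varphi_y=F_y\psi+\sum_j(\partial_jF)_yB_j\psi
\]
are supported in $y+Q_s$, and $\nn{\varphi_y}=1+O(1/s)$. For real $E$,
\begin{align*}
(H-E)\varphi_y={}&[H,F_y]\psi+\sum_j(\partial_jF)_y[H,B_j]\psi\\
&+\sum_j[H,(\partial_jF)_y]B_j\psi+\Big(F_y+\sum_j(\partial_jF)_yB_j\Big)(H-E)\psi .
\end{align*}
We estimate the terms in the norm $\nn\cdot$. The third is $O(s^{-2})$ by \eqref{eq-com}, and the fourth is $O(\|(H-E)\psi\|)$. For the first, note that $D_j=-i\sum_hh_jT_h$ and
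\[
\sum_h\|t_h\|_\infty\|\nabla_hF+h\cdot\nabla F\|_2\le C\sum_h\|t_h\|_\infty\min\Big\{\frac{|h|}s,\frac{|h|^2}{s^2}\Big\}=o(1/s)
\]
by dominated convergence. By \eqref{eq-av}, the first term is therefore $-i\sum_j(\partial_jF)_yD_j\psi+o(1/s)$. The first two terms add up to
\[
-i\sum_j(\partial_jF)_y\overline D_j(T)\psi+o(1/s).
\]
The functions $\partial_jF$ are orthogonal with norm $\|g'\|_2/s$. So \eqref{eq-av} and \eqref{eq-vel} yield
\[
\nn{(H-E)\varphi_y}\le\frac{(\pi/2+\eps)(\va_\Xi+\eps)}{s}+o(1/s)+O(\|(H-E)\psi\|).
\]
The error terms are uniform in $\zeta$, $\psi$ and $E$.

Now let $E$ belong to one of the two spectra, and choose $\zeta$ in the corresponding subshift and $\psi$ so that $\|(H_\zeta-E)\psi\|\to0$. Lemma~\ref{lem-tr} applies with $\nu=\var_H(1/(\eps r-1))=o(1/r)$, and bounds the distance from $E$ to the other spectrum. We conclude that
\[
\limsup_{r\to\infty}r\,\Delta(\Xi,\Theta)\le\frac{(\pi/2+\eps)(\va_\Xi+\eps)}{1-\eps}.
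\]
Letting $\eps\to0$ proves (a).

\smallskip\noindent(b) Choose $a>\ta_\Xi$ with $a\gamma<1$, and then $p$ with $p(1-a\gamma)>\gamma+d/2$. Put $\rho=\lceil r/4\rceil$. For large $r$, the two subshifts have the same patterns on $Q_{3\rho+R}$. Let $E$ lie in one of the two spectra and put $z=E+i\rho^{-\gamma}$. For $\xi\in\Xi$, the formula $(H_\xi-z)^{-1}=i\int_0^\infty e^{-it(H_\xi-z)}dt$ gives
\begin{equation}\label{eq-tail}
\|(1-P_{Q_\rho})(H_\xi-z)^{-1}P_{\{0\}}\|\le C\rho^{-p}\int_0^\infty e^{-t\rho^{-\gamma}}(1+t)^{ap}dt=o(\rho^{-d/2}),
\end{equation}
uniformly in $\xi$ and $E$.

For each pattern of $\Xi$ on $Q_{\rho+R}$, fix one $\xi\in\Xi$ displaying it. For $\zeta\in\Xi\cup\Theta$, define an operator $K_\zeta$ by its columns. The column at $x$ is the translate by $x$ of $P_{Q_\rho}(H_\xi-z)^{-1}P_{\{0\}}$, where $\xi$ represents the pattern of $\zeta^x$. Locality and self-adjointness give $H_{\zeta^x}P_{Q_\rho}=H_\xi P_{Q_\rho}$. Hence
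\[
(H_\zeta-z)K_\zeta=1+Z,
\]
where the column of $Z$ at $x$ is supported in $x+Q_{\rho+R}$ and has norm $o(\rho^{-d/2})$ by \eqref{eq-tail}. The Cauchy--Schwarz inequality gives $\|Z\|\le(2\rho+2R+1)^{d/2}o(\rho^{-d/2})\le\frac12$ for large $r$. Thus
\begin{equation}\label{eq-K}
\tfrac12\|(H_\zeta-z)^{-1}\|\le\|K_\zeta\|\le\tfrac32\|(H_\zeta-z)^{-1}\| .
\end{equation}

Put $k_\Xi=\sup_{\zeta\in\Xi}\|K_\zeta\|$ and define $k_\Theta$ likewise. The operator $P_{y+Q_\rho}K_\zeta$ involves only the columns in $y+Q_{2\rho}$. It therefore depends only on the pattern of $\zeta$ on $y+Q_{3\rho+R}$, and its norm is at most $k=\min\{k_\Xi,k_\Theta\}$. Summation over $y\in\Z^d$ gives
\[
(2\rho+1)^d\|K_\zeta\psi\|^2=\sum_y\|P_{y+Q_\rho}K_\zeta P_{y+Q_{2\rho}}\psi\|^2\le k^2(4\rho+1)^d\|\psi\|^2 .
\]
So $k_\Xi$ and $k_\Theta$ agree up to a factor $2^{d/2}$. By \eqref{eq-K}, the distances from $z$ to the two spectra agree up to a factor $3\cdot2^{d/2}$. One of them equals $\rho^{-\gamma}$. Hence $\Delta(\Xi,\Theta)\le3\cdot2^{d/2}\rho^{-\gamma}$.

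\smallskip\noindent(c) For $s=r/2$, the hypotheses give $\Omega_1=O(r^{-1})$ and $\Omega_2+\nu=O(r^{-2})$. By Theorem~\ref{th-unif}(a), $E_0$ stays at a fixed positive distance from both spectra when $r$ is large. Suppose that the left endpoints of the two gaps differ. The larger one belongs to one spectrum and lies in the gap of the other, at a distance bounded below from the right endpoint of that gap. Theorem~\ref{th-unif}(b) then bounds the difference by $O(r^{-2})$. The right endpoints are treated in the same way.\qed

\subsection{Proof of Proposition~\ref{prop-opt}}

Let $\Gamma_1,\dots,\Gamma_d$ be anticommuting self-adjoint unitary matrices, and put $\Pi_j^\pm=(1\pm\Gamma_j)/2$. Take $\A=\{0,1\}^d$ and define
\[
S_j\psi(x)=\xi_j(x)\psi(x-e_j),\qquad A_j=1-\Pi_j^+S_j-\Pi_j^-S_j^*,\qquad A=\sum_jA_j,\qquad H=\begin{pmatrix}0&A^*\\A&0\end{pmatrix}.
\]
Since $\|[X_j,A]\|=\|\Pi_j^+S_j-\Pi_j^-S_j^*\|\le1$, every subshift has asymptotic velocity at most $\sqrt d$.

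Let $\Xi$ consist of the configurations for which each $\xi_j(x)$ depends only on $x_j$ and vanishes for at most one value of $x_j$. For even $L$, let $\Theta_L$ be the orbit of the configuration with $\xi_j(x)=0$ exactly when $x_j\equiv1\bmod L$. These subshifts have the same patterns on cubes with $L-1$ sites per side, so $\delta(\Xi,\Theta_L)\le2/L$.

If all $\xi_j$ equal $1$, the symbol of $A$ vanishes at momentum zero. Hence $0\in\sigma(H_\Xi)$. On $\Theta_L$, the operator $A$ is a direct sum of copies of its restriction to $\{1,\dots,L\}^d$. Let $\mu_L$ be the smallest eigenvalue of $A^*A$ on this cube. Then $\Delta(\Xi,\Theta_L)\ge\sqrt{\mu_L}$, and the bottoms of the two spectra of $H^2$ are $0$ and $\mu_L$. It suffices to show that
\begin{equation}\label{eq-mu}
m_d:=\liminf_{L\to\infty}\frac{L^2\mu_L}{d}\ge\frac{\pi^2}4\qquad\text{and}\qquad\liminf_{d\to\infty}m_d\ge\pi^2 .
\end{equation}
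Indeed, we can then take $c_d=\frac12\min\{\pi,\sqrt{m_d}\}$, and $\va_\Xi>0$ follows from Theorem~\ref{th-main}(a).

On the cube, write $A_j=Y_j+\Gamma_jZ_j$, where $Y_j=1-(S_j+S_j^*)/2\ge0$ and $Z_j=(S_j^*-S_j)/2$. The operators $Y_j,Z_j$ act only on the $j$-th coordinate. For $j\ne k$, anticommutation gives $A_j^*A_k+A_k^*A_j=2Y_jY_k\ge0$. Consequently,
\begin{equation}\label{eq-AA}
A^*A\ge\sum_jA_j^*A_j .
\end{equation}
Along each line in direction $e_j$, the quadratic form of $A_j^*A_j$ on the range of $\Pi_j^+$ is
\[
q(\varphi)=\sum_{x=1}^L|\varphi(x)-\varphi(x-1)|^2,\qquad\varphi(0)=0 .
\]
On the range of $\Pi_j^-$ it is the mirror image of $q$. The lowest eigenvalue of $q$ is $4\sin^2(\pi/(4L+2))$, with eigenfunction $\sin(\pi x/(2L+1))$. This proves the first part of \eqref{eq-mu}.

For the second part, fix $0<\kappa<\pi$ and $0<\eps<1$. Choose a smooth even function $f$ on $[-\frac12,\frac12]$ with $f(\frac12)=\kappa\tan(\kappa/2)+2$ and $\int f^2\le\eps$. Put
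\[
g(y)=-\kappa\tan(\kappa y)-\int_0^yf^2,\qquad U(y)=\exp\int_0^y(g+f),\qquad W=-U''/U .
\]
Then $g$ is odd and $U'(\frac12)>0$. The even part of $W$ satisfies
\[
W_{\rm ev}=-g'-g^2-f^2\ge\kappa^2-2\eps\kappa\tan(\kappa/2)-\eps^2=:\lambda .
\]
Let $y(x)=x/(L+1)-\frac12$ and $u(x)=U(y(x))$. Summing the inequalities
\[
|\varphi(x)-\varphi(x-1)|^2\ge\Big(1-\frac{u(x-1)}{u(x)}\Big)|\varphi(x)|^2+\Big(1-\frac{u(x)}{u(x-1)}\Big)|\varphi(x-1)|^2
\]
and using $u(L+1)\ge u(L)$ for large $L$, we find
\[
q(\varphi)\ge\sum_{x=1}^L\frac{2u(x)-u(x+1)-u(x-1)}{u(x)}|\varphi(x)|^2=\sum_{x=1}^L\frac{W(y(x))+o(1)}{L^2}|\varphi(x)|^2 ,
\]
where $o(1)$ is uniform in $x$. Together with the mirror image, this gives
\[
L^2A_j^*A_j\ge W_{\rm ev}(y(x_j))+W_{\rm odd}(y(x_j))\,\Gamma_j-o(1).
\]
Because the $\Gamma_j$ anticommute, $\|\sum_jW_{\rm odd}(y(x_j))\Gamma_j\|\le\sqrt d\,\|W\|_\infty$. By \eqref{eq-AA}, we get $m_d\ge\lambda-\|W\|_\infty/\sqrt d$. The function $W$ does not depend on $d$. Let $d\to\infty$, then $\eps\to0$, and finally $\kappa\to\pi$.\qed

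\subsection{Proof of Theorem~\ref{th-St}}

The constants $c,C$ depend only on $V$. How large $k$ must be may also depend on $\alpha$. Put
\[
\kappa(n)=\inf\{\tau_E(w):E\in\R,\ w\text{ legal},\ |w|=n\}.
\]
Since $b_k=b(w_k)$ and $q_{k+1}\ge a_{k+1}q_k$, Lemma~\ref{lem-pair}(a) gives
\begin{equation}\label{eq-rec}
b_{k+1}\ge c_0b_k/a_{k+1},\qquad q_{k+1}b_{k+1}\ge c_0q_kb_k\qquad(k\ge2).
\end{equation}
In particular, $q_kb_k\ge(c_0/2)^k$ for large $k$. Four steps remain.

\smallskip\noindent\emph{Step 1: $\omega_\alpha(n)\le\sqrt2/\kappa(\lfloor n/3\rfloor)$ for $n\ge6$.} Let $\Theta$ have the same words of length $n$ as $\Xi_\alpha$, and let $\xi$ belong to one of these two subshifts. By the Sch'nol--Berezanskii theorem \cite{DF}, the energies $E$ admitting a nonzero polynomially bounded solution $\psi$ of $H_\xi\psi=E\psi$ are dense in $\sigma(H_\xi)$. Take such an $E$, and let $D$ be its distance to the spectrum of the other subshift.

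Partition $\Z$ into consecutive intervals $I_j$ of length $\lfloor n/3\rfloor$, and put $m_j=\|\psi\|_{I_j}^2$. Lemma~\ref{lem-cut} gives
\[
D^2\kappa(\lfloor n/3\rfloor)^2m_j\le m_{j-1}+m_{j+1}.
\]
Multiply by $\lambda^{|j|}$, where $0<\lambda<1$, and sum over $j$. This yields $D^2\kappa(\lfloor n/3\rfloor)^2\le\lambda+\lambda^{-1}$. Now let $\lambda\to1$.

\smallskip\noindent\emph{Step 2: the upper bound.} Fix $E\in\R$ and $k\ge3$. Write $s_k=\tau(u_k)$, $a=a_{k+1}$ and $M=M(w_k)$. By (W1), $u_{k+1}$ begins with $w_k^{a+1}$, so
\begin{equation}\label{eq-s1}
s_{k+1}\ge\tfrac a2\,\tau(w_k^2).
\end{equation}
Moreover, $u_k$ occurs in $u_{k+1}$ at the offsets $0,q_k,\dots,aq_k$, and these copies cover each site at most twice. Hence
\[
2G(u_{k+1})\ge\sum_{j=0}^a(M^j)^\top G(u_k)M^j .
\]
The sum contains at least $a/2$ disjoint pairs of consecutive terms. Applying \eqref{eq-gain} to each pair gives
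\begin{equation}\label{eq-s2}
s_{k+1}\ge\tfrac a4\,|\chi_{w_k}(E)|\,s_k .
\end{equation}
If $|\chi_{w_k}(E)|\ge8/c_0$, then \eqref{eq-rec} and \eqref{eq-s2} give $s_{k+1}b_{k+1}\ge2s_kb_k$. Otherwise, \eqref{eq-rec}, \eqref{eq-s1} and Lemma~\ref{lem-band}(a) give $s_{k+1}b_{k+1}\ge c$. Since $s_3\ge1$, induction shows that $s_kb_k\ge\min\{c,2^{k-3}b_3\}$. As $u_k$ is a prefix of $w_k^2$, we obtain
\[
\tau_E(w_k^2)\ge c/b_k\qquad\text{for all }E\in\R\text{ and all large }k .
\]

Let $q_k\le n<q_{k+1}$ and $l=k-8$. Then $16q_l\le n$. By (W2), a legal word of length $\lfloor n/3\rfloor$ contains at least $n/(32q_l)$ disjoint copies of $w_l^2$. Using \eqref{eq-sup} and then \eqref{eq-rec}, we get
\begin{equation}\label{eq-kap}
\kappa(\lfloor n/3\rfloor)\ge\frac{c\,n}{q_lb_l}\ge\frac{c\,c_0^8\,n}{q_kb_k}.
\end{equation}
Step 1 now gives the upper bound for $\omega_\alpha(n)$.

\smallskip\noindent\emph{Step 3: the lower bound.} Let $q_k\le n<q_{k+1}$, and let $j\ge1$ be minimal with $jq_k+q_{k-1}>n$. Then $j\le a_{k+1}$ and $j\le2n/q_k$. The slopes
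\[
\beta(\zeta)=\frac{\zeta p_k+p_{k-1}}{\zeta q_k+q_{k-1}},\qquad\zeta>j-1,
\]
fill the open interval between the Farey neighbors $p_k/q_k$ and $\beta(j-1)$. This interval contains $\alpha$, and every fraction in it has denominator at least $jq_k+q_{k-1}$. By (W3), all these slopes have the same words of length $n$.

The words $w=w_k^jw_{k-1}$ and $w^iw_k$ are the period words of the slopes $\beta(j)$ and $\beta(j+1/i)$. Lemma~\ref{lem-pair} applies both to $(w_k,w_{k-1})$ and to $(w,w_k)$. For some $i\le m$ it gives
\[
d_H(\sigma(w),\sigma(w^iw_k))\ge c_0b(w)\ge\frac{c_0^2b_k}{j}\ge\frac{c_0^2\,q_kb_k}{2n}.
\]
By the triangle inequality, one of these two periodic spectra is at least half this far from $\sigma(H_{\Xi_\alpha})$.

\smallskip\noindent\emph{Step 4: exponential decay of $q_kb_k$.} Put $\lambda_k=\kappa(4q_k)/(4q_k)$. By \eqref{eq-sup}, $\lambda_k\ge\frac12$, and every legal word $w$ satisfies
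\begin{equation}\label{eq-lin}
\tau_E(w)\ge\lambda_k(|w|-4q_k).
\end{equation}
We show that $\lambda_k$ grows exponentially.

Fix $E$ and a legal word $W$ of length $4q_j$, where $j\ge4$. Choose a frame in which $G(W)$ is scalar. Let $u$ be $w_j$ without its last two letters. By (W2), $W$ contains $w_j^2$. By (W1), $u$ occurs in this copy of $w_j^2$ at the offsets $0$, $q_{j-1}$ and $q_j$. The contributions of these three occurrences to $G(W)$ have the form
\[
G_0,\qquad G_1=N_1^\top G_0N_1,\qquad G_2=N_2^\top G_0N_2 ,
\]
where $(N_1,N_2)$ is simultaneously conjugate to $(M(w_{j-1}),M(w_j))$.

Write the eigenvalues of $G_i$ as $\tau(u)e^{\pm\mu_i}$ with $\mu_i\ge0$, and let $\mu=\max_i\mu_i$. Then $\|N_i^{\pm1}\|\le e^\mu$, so \eqref{eq-inv} forces $2+V^2\le2e^{4\mu}$. Hence $\cosh\mu\ge1+\vartheta$, where $\vartheta>0$ depends only on $V$. Write $W=W'uW''$, using an occurrence with $\mu_i=\mu$. Then
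\[
\tau(W)=\tfrac12\tr G(W)\ge\tau(W')+(1+\vartheta)\tau(u)+\tau(W'')
\ge\lambda_k\big(4q_j-12q_k+\vartheta(q_j-2-4q_k)\big)
\]
by \eqref{eq-lin}. If $j=k+l$ with a sufficiently large $l=l(V)$, the right-hand side is at least $\lambda_k(4+\vartheta/2)q_j$. Therefore $\lambda_{k+l}\ge(1+\vartheta/8)\lambda_k$ for all $k\ge1$.

Finally, let $E$ be the zero of $\chi_{w_k}$ in a longest band. Lemma~\ref{lem-band}(b) and \eqref{eq-coc} give $\tau_E(w_k^2)\le4e/b_k$. On the other hand, \eqref{eq-lin} gives $\tau_E(w_k^2)\ge\lambda_{k-4}(2q_k-4q_{k-4})\ge\lambda_{k-4}q_k$. Thus $q_kb_k\le4e/\lambda_{k-4}\le\theta_2^k$ for large $k$, with $\theta_2=\theta_2(V)<1$.\qed

\subsection{Proof of Corollary~\ref{cor-St}}

Theorem~\ref{th-St} gives $n\,\omega_\alpha(n)\le C\theta_2^k$ for $q_k\le n<q_{k+1}$, which proves (a).

If $\log q_{k+1}=O(k)$, then $\theta_2^k=O(n^{-\eps})$ in this range for some $\eps>0$, so $\gamma_*>1$. Conversely, if $\omega_\alpha(n)=O(n^{-1-\eps})$, the lower bound at $n=q_k$ gives $q_k^\eps=O(\theta_1^{-k})$. This proves (b).

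For (c), Theorem~\ref{th-main}(b) gives $\gamma_*\ge1/\ta_{\Xi_\alpha}$. Conversely, suppose that $\omega_\alpha(n)=O(n^{-\gamma})$ with $\gamma>0$. By \eqref{eq-kap} and Step 3, $\kappa(\lfloor n/3\rfloor)\ge c/\omega_\alpha(n)$ for large $n$. So for large $t$ there is an $n=O(t^{1/\gamma})$ with $\kappa(n)\ge2t$.

Let $\xi\in\Xi_\alpha$ and $\dist(z,\sigma(H_\xi))\ge1/t$, and put $\psi=(H_\xi-z)^{-1}1_{\{0\}}$. Then $\|\psi\|\le t$, and on the nonnegative integers $\psi$ coincides with a solution of the difference equation. Put $m_j=\|\psi\|^2_{[jn,(j+1)n)}$. Lemma~\ref{lem-cut} gives $4m_j\le m_{j-1}+m_{j+1}$ for $j\ge1$. The numbers $\overline m_j=\sup_{i\ge j}m_i$ therefore satisfy $3\overline m_j\le\overline m_{j-1}$, whence $m_j\le3^{-j}t^2$. The same holds on the negative half-line. Thus $\||X|^p\psi\|\le C_p\,t\,n^p$.

As in \cite{DT}, represent $e^{-itH_\xi}$ by the Cauchy integral of the resolvent. We integrate over the rectangle with corners $\pm(3+|V|)\pm i/t$, on which $|e^{-itz}|\le e$. This gives
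\[
\sup_{\xi\in\Xi_\alpha}\||X|^pe^{-itH_\xi}P_{\{0\}}\|=O(t^{1+p/\gamma}).
\]
Letting $p\to\infty$, and using monotonicity in $p$, we obtain $\ta_{\Xi_\alpha}\le1/\gamma$. Hence $\gamma_*\le1/\ta_{\Xi_\alpha}$.\qed

\end{document}
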